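\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\ex}{\mathbb{E}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}
\title[The restricted X-ray transform]{A short proof of the endpoint estimate for a restricted X-ray transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the endpoint estimate for the X-ray transform
along lines with directions $(1,t,\ldots,t^{d-1})$, based on a linear change of
variables and Jensen's inequality. The argument yields the sharp Lorentz
exponent, and so removes the $\epsilon$ from a theorem of Laghi.
\end{abstract}
\maketitle

\section{Introduction}
This note gives a short, self-contained proof of the endpoint bounds obtained by
Laghi \cite{L} for a restricted X-ray transform. Let $d\geq2$ and
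$\gamma(t)=(t,t^2,\ldots,t^{d-1})$. The operator in question is
\[
Xf(t,y)=\int_{\R}f(s,y+s\gamma(t))\,ds,\qquad (t,y)\in\R\times\R^{d-1}.
\]
For compact intervals $I,J$ of positive length, its local version is
$X_{I,J}f(t,y)=\chi_J(t)\int_If(s,y+s\gamma(t))\,ds$. Put
\[
p_d=\frac{d(d+1)}{d^2-d+2},\qquad q_d=\frac{d+1}{d-1},
\]
and write $\Delta_d$ for the closed triangle with vertices $(0,0)$, $(1,1)$ and
$(1/p_d,1/q_d)$. The Lebesgue space bounds are as
follows.\footnote{No cutoff in $t$ is written in \cite{L}, but one is needed at
the vertex $(1,1)$. If $J=\R$, the argument below shows that the bound holds
exactly on the side of $\Delta_d$ joining $(0,0)$ to $(1/p_d,1/q_d)$: one simply
lets $\tau\to\infty$ as well in the first example.}

\begin{thm}
Let $1\leq p,q\leq\infty$. Then $X_{I,J}$ is bounded from $L^p(\rd)$ to $L^q(\rd)$
if and only if $(1/p,1/q)\in\Delta_d$.
\end{thm}

Low-dimensional cases were studied in \cite{GS}, \cite{GSW}, \cite{O} and
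\cite{E}. Christ and Erdo\u{g}an \cite{CE} proved the restricted weak type bound
at $(p_d,q_d)$ in every dimension by Christ's method of refinements \cite{C1}.
Laghi combined this with the extrapolation argument of \cite{C2} to reach
$L^{p_d}\to L^{q_d,p_d+\epsilon}$ for all $\epsilon>0$, and hence Theorem 1. The
same methods underlie the later results on polynomial curves and mixed norms in
\cite{DS} and \cite{B}; the Lorentz estimate in \cite{B} also loses an
$\epsilon$. We prove the bound with $\epsilon=0$, which to our knowledge is new.

\begin{thm}
For all $f\in L^{p_d}(\rd)$,
\[
\|Xf\|_{L^{q_d,p_d}(\rd)}\lesssim\|f\|_{L^{p_d}(\rd)}.
\]
\end{thm}

Since $X$ is positive, the same bound holds when $s$ is restricted to any
interval. Since $L^{q_d,p_d}\subset L^{q_d,r}$ for $r\geq p_d$, Theorem 2 contains
Laghi's estimate and the strong $(p_d,q_d)$ bound. The operator $X_{I,J}$ has norm
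at most $|I|$ on $L^\infty$ and at most $|J|$ on $L^1$, so the Riesz--Thorin
theorem gives the sufficiency in Theorem 1.

As in \cite{C1} and \cite{CE}, we follow a chain of intersecting lines, and as in
\cite{C2} and \cite{L}, we let its last step land in a second set. We depart from
those papers in two ways. First, the chain is about twice as long, and we change
variables only in the heights at which consecutive lines meet. This change of
variables is linear, so there are no nonlinear Jacobians, no appeal to
B\'ezout's theorem and no distinction between even and odd $d$. Second, the chain
is a stationary random walk, and Jensen's inequality takes the place of the
refinements. This device comes from graph theory; see the proof of the
Blakley--Roy inequality in \cite{LS}. It produces an integral estimate (Lemma 2)
from which Theorem 2 follows in a few lines, with no extrapolation.

For completeness we recall the standard examples showing that both theorems are
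sharp (compare \cite{E}, \cite{L}). We have
$\gamma(t+t_0)=\gamma(t_0)+T\gamma(t)$ for a matrix $T$ of determinant $1$.
Replacing $f(s,z)$ by $f(s+s_0,z)$ or by $f(s,Tz+s\gamma(t_0))$ therefore
translates $I$ or $J$, so we may assume that $0$ is interior to both. For small
$\sigma,\tau>0$ let
\[
E=\{|s|\leq\sigma,\ |z_k|\leq2\sigma\tau^k\ \text{for all }k\},\qquad
F=\{|t|\leq\tau,\ |y_k|\leq\sigma\tau^k\ \text{for all }k\}.
\]
Then $X_{I,J}\chi_E=2\sigma$ on $F$, while $|E|\approx\sigma^d\tau^D$ and
$|F|\approx\sigma^{d-1}\tau^{D+1}$, where $D=d(d-1)/2$. Letting $\sigma\to0$ or
$\tau\to0$, we see that an $L^p\to L^q$ bound forces
\[
\frac dp\leq1+\frac{d-1}q,\qquad \frac Dp\leq\frac{D+1}q.
\]
Testing on $\chi_{I\times[-R,R]^{d-1}}$ with $R\to\infty$ gives $1/q\leq1/p$.
These three inequalities define $\Delta_d$.

Next fix $\sigma$, and let $E_j,F_j$ be the boxes with $\tau=2^{-j}$, for $M$
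large values of $j$. Note that $|E_j|^{1/p_d}\approx|F_j|^{1/q_d}$. Translate the
functions $|E_j|^{-1/p_d}\chi_{E_j}$ in $z$ so that their supports are disjoint,
and let $f$ be their sum. Then $\|f\|_{p_d}=M^{1/p_d}$, and
$X_{I,J}f\gtrsim|F_j|^{-1/q_d}$ on a translate of $F_j$. As the $|F_j|$ decrease
geometrically, $\|X_{I,J}f\|_{L^{q_d,r}}\gtrsim M^{1/r}$. Thus the second Lorentz
exponent in Theorem 2 cannot be lowered.

\smallskip
\noindent\emph{Notation.} All sets and functions are taken to be Borel. We write
$A\lesssim B$ for $A\leq CB$, and $A\approx B$ for $A\lesssim B\lesssim A$.
Outside the examples above, $C$ depends only on $d$. From now on $n=d-1$, $p=p_d$
and $q=q_d$, so that the dual exponents are
\[
p'=\frac{(n+1)(n+2)}{2n},\qquad q'=\frac{n+2}2.
\]

\section{Preliminary statements}
We call $x=(s,z)$ a \emph{point} of height $s$, and $\ell=(t,y)$ a \emph{line} of
direction $t$. They are \emph{incident} if $z=y+s\gamma(t)$. An incident pair may
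be parametrised by $(\ell,s)$ or by $(x,t)$, and $d\ell\,ds=dx\,dt$. In particular
the adjoint of $X$ is
\[
X^*g(s,z)=\int_\R g(t,z-s\gamma(t))\,dt.
\]

A line $\ell_0=(t_0,y_0)$ and real numbers $s_1,t_1,\ldots,s_n,t_n$ determine a
\emph{chain} $\ell_0,x_1,\ell_1,\ldots,x_n,\ell_n$. Here $x_i$ is the point of
height $s_i$ on $\ell_{i-1}$, and $\ell_i=(t_i,y_i)$ is the line of direction
$t_i$ through $x_i$. Thus
\begin{equation}\label{chain}
y_n=y_0+\sum_{i=1}^ns_i\bigl(\gamma(t_{i-1})-\gamma(t_i)\bigr).
\end{equation}
We attach to the chain the weights
\[
V=\prod_{0\leq i<j\leq n}|t_j-t_i|,\qquad
W=V\prod_{i=1}^{n-1}\frac{|t_n-t_0|^{1/3}}{|t_i-t_0|^{2/3}\,|t_n-t_i|^{2/3}}.
\]

\begin{lem}
There is a constant $c_d<\infty$ such that, for every line $\ell_0$ and every set
$G$ of lines,
\[
\int_{\R^{2n}}\chi_G(\ell_n)\,W\,ds_1\,dt_1\cdots ds_n\,dt_n=c_d|G|.
\]
\end{lem}

\begin{proof}
Fix distinct $t_0,\ldots,t_n$. By \eqref{chain}, the map
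$(s_1,\ldots,s_n)\mapsto y_n$ is affine. Its determinant is $\pm V$, as one sees
by taking differences of consecutive rows in the Vandermonde matrix with rows
$(1,\gamma(t_i))$, $0\leq i\leq n$. Hence
\[
\int_{\R^n}\chi_G(\ell_n)\,V\,ds_1\cdots ds_n=\int_{\R^n}\chi_G(t_n,y)\,dy,
\]
which does not depend on $t_1,\ldots,t_{n-1}$. The substitution
$t_i=t_0+\theta(t_n-t_0)$ shows that the $i$th factor of $W/V$ has integral
$\int_\R|\theta|^{-2/3}|1-\theta|^{-2/3}d\theta<\infty$ with respect to $t_i$. It
remains to integrate in $t_n$.
\end{proof}

Define positive exponents
\[
\mu=\frac{4q'}{3n}=\frac{2n+4}{3n},\qquad \lambda=p'-\mu.
\]
Observe that $W=\prod_{i<j}|t_j-t_i|^{e_{ij}}$ with every $e_{ij}>0$. The sum of
all the $e_{ij}$ is $\frac{n(n+1)}2-(n-1)=np'-2n$, and the sum of those with $j=n$
is $n-\frac{n-1}3$. In other words,
\begin{equation}\label{degrees}
\sum_{i<n}e_{in}=n\mu-1,\qquad \sum_{i<j<n}e_{ij}=n\lambda-(2n-1).
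\end{equation}
We shall also use that, for $c\in\R$ and a bounded set $S\subset\R$ of positive
measure,
\begin{equation}\label{log}
\frac1{|S|}\int_S\log|t-c|\,dt\geq\frac1{|S|}\int_{-|S|/2}^{|S|/2}\log|t|\,dt
\geq\log|S|-2.
\end{equation}
The next lemma is the main step.

\begin{lem}
If $F$ and $G$ are sets of lines of finite measure, then
\[
\int_{\rd}(X^*\chi_F)^{\lambda}\,(X^*\chi_G)^{\mu}\,dx\lesssim|F|\,|G|^{1/n}.
\]
\end{lem}

\begin{proof}
Write $a=X^*\chi_F$ and $b=X^*\chi_G$. By monotone convergence we may assume that
$F$ and $G$ are bounded, so that $a$ and $b$ are bounded. For the same reason it
suffices to estimate
\[
\Lambda=\int_Ka^\lambda b^\mu\,dx,
\]
where $K$ is a bounded set of positive measure on which $a$ and $b$ are bounded
away from zero. Put\footnote{This choice of $u$ is the extremiser in the Gibbs
variational principle, which is the usual link between integral and entropy
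inequalities; see \cite{CC}.}
\[
u=\frac{a^\lambda b^\mu}{\Lambda},\quad w=\frac ua\quad\text{on }K,\qquad
u=w=0\quad\text{off }K,\qquad v=\chi_F\,Xw.
\]
We have $\int v=\int wa=\int u=1$. So $u$ is a probability density on points and
$v$ is a probability density on lines. Both are bounded and have bounded support,
so $u\log u$ and $v\log v$ are integrable.

\smallskip
\noindent\emph{A random chain.} Choose $\ell_0$ with density $v$. For
$i=1,\ldots,n$ in turn, given all the earlier choices,
\begin{enumerate}
\item choose $s_i$ with density $w(x_i)/v(\ell_{i-1})$;
\item choose $t_i$ uniformly among the directions for which $\ell_i\in F$ if
$i<n$, and among those for which $\ell_n\in G$ if $i=n$.
\end{enumerate}
The set of directions in the second step has measure $a(x_i)$ if $i<n$, and
$b(x_n)$ if $i=n$.

Suppose that $\ell_{i-1}$ has density $v$. Then the incident pair
$(x_i,\ell_{i-1})$ has density $w(x)\chi_F(\ell)$, and integration in $t$ shows
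that $x_i$ has density $wa=u$. If $i<n$, the pair $(x_i,\ell_i)$ then has density
$u(x)\chi_F(\ell)/a(x)=w(x)\chi_F(\ell)$, and integration in $s$ shows that
$\ell_i$ has density $v$. By induction the chain is almost surely well defined,
and
\begin{equation}\label{stat}
x_1,\ldots,x_n\text{ have density }u,\qquad
\ell_0,\ldots,\ell_{n-1}\text{ have density }v.
\end{equation}

Let $\rho$ be the conditional density of $(s_1,t_1,\ldots,s_n,t_n)$ given
$\ell_0$. It vanishes unless $\ell_n\in G$, so Lemma 1 gives
$\ex(W/\rho)\leq c_d|G|$. By Jensen's inequality,
\begin{equation}\label{jensen}
\ex\log W-\ex\log\rho\leq\log(c_d|G|).
\end{equation}
We now estimate the two expectations on the left, and see in doing so that they
are finite.

\smallskip
\noindent\emph{The two expectations.} Let $A=\int u\log a$ and $B=\int u\log b$.
Almost surely,
\[
\rho=\frac1{a(x_1)\cdots a(x_{n-1})\,b(x_n)}
\prod_{i=1}^n\frac{u(x_i)}{a(x_i)\,v(\ell_{i-1})},
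\]
and so by \eqref{stat}
\begin{equation}\label{rho}
-\ex\log\rho=(2n-1)A+B-n\int u\log u+n\int v\log v.
\end{equation}
For $i<j$, condition on everything chosen before $t_j$. Then $t_i$ is fixed and
$t_j$ is uniform on a set of measure $a(x_j)$, or $b(x_n)$ if $j=n$. By
\eqref{log} and \eqref{stat}, $\ex\log|t_j-t_i|$ is at least $A-2$ if $j<n$, and
at least $B-2$ if $j=n$. It is finite because $F$ and $G$ are bounded. Multiplying
by $e_{ij}>0$ and summing, we get from \eqref{degrees}
\begin{equation}\label{W}
\ex\log W\geq\bigl(n\lambda-(2n-1)\bigr)A+(n\mu-1)B-C.
\end{equation}

Inserting \eqref{rho} and \eqref{W} in \eqref{jensen} gives
\[
n\Bigl(\lambda A+\mu B-\int u\log u\Bigr)\leq\log|G|-n\int v\log v+C.
\]
By the definition of $u$, the left side equals $n\log\Lambda$. By Jensen's
inequality again,
\[
-\int v\log v=\ex\log\frac1{v(\ell_0)}\leq\log\ex\frac1{v(\ell_0)}\leq\log|F|.
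\]
Therefore $\Lambda^n\lesssim|F|^n|G|$.
\end{proof}

\section{Strong type estimates}
We now prove Theorem 2. By positivity and monotone convergence we may assume that
$f$ is nonnegative and bounded, with bounded support. Let $\phi$ be the
decreasing rearrangement of the bounded function $Xf$, so that
\[
\|Xf\|_{L^{q,p}}^p=\int_0^\infty\bigl(r^{1/q}\phi(r)\bigr)^p\,\frac{dr}r
\approx\sum_{j\in\zed}\bigl(2^{j/q}\phi(2^j)\bigr)^p.
\]
For each $j$ choose a set $F_j$ of measure $2^j$ on which $Xf\geq\phi(2^j)/2$, and
put $h_j=2^{-j/q'}X^*\chi_{F_j}$. Then
\begin{equation}\label{test}
2^{j/q}\phi(2^j)\leq2\cdot2^{-j/q'}\int_{F_j}Xf=2\int fh_j.
\end{equation}
Since $\lambda/q'=1-\frac1{3n}$ and $\mu/q'=\frac1n+\frac1{3n}$, Lemma 2 says that
\begin{equation}\label{decay}
\int h_j^\lambda h_k^\mu\lesssim2^{(j-k)/(3n)}\qquad\text{for all }j,k\in\zed.
\end{equation}

Restrict $j$ and $k$ to a finite set of integers. Partition $\rd$ into sets $E_k$
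such that $h_k=\max_jh_j$ on $E_k$. Since $\lambda+\mu=p'$, on $E_k$ the function
$h_j^{p'}$ is at most $h_j^\lambda h_k^\mu$ and also at most
$h_k^\lambda h_j^\mu$. Hence \eqref{decay} gives
\[
\int_{E_k}h_j^{p'}\lesssim2^{-|j-k|/(3n)}.
\]
By H\"older's inequality on each $E_k$,
\[
\int fh_j\lesssim\sum_k2^{-|j-k|/(3np')}\,\|f\|_{L^p(E_k)}.
\]
Convolution with a summable sequence is bounded on $\ell^p(\zed)$, so
\[
\sum_j\Bigl(\int fh_j\Bigr)^p\lesssim\sum_k\|f\|_{L^p(E_k)}^p=\|f\|_p^p.
\]
The constant does not depend on the finite set of indices. In view of
\eqref{test}, this proves Theorem 2, and with it Theorem 1.\qed

\section{Final remarks}
The form of the curve entered the proof of Theorem 2 only through the determinant
in Lemma 1, and a lower bound for that determinant would have been enough. The
same proof therefore gives Theorem 2, with $t$ restricted to a compact interval
$J$, for any continuous curve $\gamma:J\to\R^n$ satisfying
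\[
\bigl|\det\bigl(\gamma(t_1)-\gamma(t_0),\ldots,\gamma(t_n)-\gamma(t_{n-1})\bigr)\bigr|
\geq c\prod_{i<j}|t_j-t_i|
\]
on $J^{n+1}$ for some $c>0$. The constant then depends on $d$ and $c$. There is
nothing special about the exponent $2/3$ in $W$: any exponent in $(1/2,1)$ would
serve, with the matching power of $|t_n-t_0|$ and the matching values of
$\lambda$ and $\mu$.

Lemma 2 lies on the scaling line of Gressman's testing theorem for multilinear
Radon-like operators \cite{G}, which offers another approach to inequalities of
this kind. That theorem is far more general, but it rests on Guth's visibility
lemma and hence on algebraic topology. The elementary argument above is possible
because the fibres are lines, so that the end of a chain depends affinely on the
heights.

\begin{thebibliography}{99}

\bibitem{B} C. Biswas, \emph{Compactness of a restricted X-ray transform},
arXiv:2009.01889.

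\bibitem{CC} E. A. Carlen and D. Cordero-Erausquin, \emph{Subadditivity of the
entropy and its relation to Brascamp--Lieb type inequalities}, Geom. Funct. Anal.
\textbf{19} (2009), 373--405.

\bibitem{C1} M. Christ, \emph{Convolution, curvature, and combinatorics: a case
study}, Internat. Math. Res. Notices (1998), no. 19, 1033--1048.

\bibitem{C2} M. Christ, \emph{Quasiextremals for a Radon-like transform},
arXiv:1106.0722.

\bibitem{CE} M. Christ and M. B. Erdo\u{g}an, \emph{Mixed norm estimates for a
restricted X-ray transform}, J. Anal. Math. \textbf{87} (2002), 187--198.

\bibitem{DS} S. Dendrinos and B. Stovall, \emph{Uniform estimates for the X-ray
transform restricted to polynomial curves}, J. Funct. Anal. \textbf{262} (2012),
4986--5020.

\bibitem{E} M. B. Erdo\u{g}an, \emph{Mixed norm estimates for a restricted X-ray
transform in $\R^4$ and $\R^5$}, Internat. Math. Res. Notices (2001), no. 11,
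575--600.

\bibitem{GS} A. Greenleaf and A. Seeger, \emph{Fourier integral operators with
fold singularities}, J. Reine Angew. Math. \textbf{455} (1994), 35--56.

\bibitem{GSW} A. Greenleaf, A. Seeger and S. Wainger, \emph{On X-ray transforms
for rigid line complexes and integrals over curves in $\R^4$}, Proc. Amer. Math.
Soc. \textbf{127} (1999), 3533--3545.

\bibitem{G} P. T. Gressman, \emph{Testing conditions for multilinear
Radon--Brascamp--Lieb inequalities}, arXiv:2201.12201.

\bibitem{L} N. Laghi, \emph{A note on restricted X-ray transforms},
arXiv:0712.3477.

\bibitem{LS} J. L. X. Li and B. Szegedy, \emph{On the logarithmic calculus and
Sidorenko's conjecture}, arXiv:1107.1153.

\bibitem{O} D. M. Oberlin, \emph{An estimate for a restricted X-ray transform},
Canad. Math. Bull. \textbf{43} (2000), 472--476.

\end{thebibliography}
\end{document}
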